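\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{paragr}[thm]{}

\newcommand{\U}{\mathbf{U}}
\newcommand{\gset}{\mathit{gSet}}
\newcommand{\sg}{\mathit{sgSet}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\De}{D_{\mathrm{edge}}}
\newcommand{\Do}{D_{\mathrm{open}}}

\title{Graphical Segal spaces and inner Kan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Cisinski--Moerdijk comparison of dendroidal sets, Segal operads
and complete dendroidal Segal spaces to the categories of graphs which govern
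properads, wheeled properads and modular operads, and we find its exact range.
The graphical spaces which are discrete on a class $D$ of graphs inherit the
complete Segal model structure if and only if every graph in $D$ has a loose
end, and their inclusion is then a Quillen equivalence. For graphs with loose
ends this gives model structures whose fibrant objects are the inner Kan
complexes. For the full categories of graphs the expected comparison with
graphical sets is false, and we prove a corrected form of it.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An operad up to homotopy can be presented by a presheaf on the category $\Omega$
of rooted trees in three ways: as a presheaf of sets with fillers for inner horns,
as a Segal presheaf of spaces with a discrete space of colours, or as a complete
Segal presheaf of spaces. Cisinski and Moerdijk constructed a model category for
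each notion, and proved that the inclusions
\begin{equation}\label{CM}
\mathit{dSet}\subset\mathit{PreOper}\subset\mathit{sdSet}
\end{equation}
are left Quillen equivalences \cite[6.7, 8.13, 8.15, 8.17]{CM2}. Their proof
uses the Boardman--Vogt tensor product throughout.

Hackney, Robertson and Yau have since introduced categories of graphs which play
the role of $\Omega$ for properads, wheeled properads and modular operads
\cite{HRY1,HRY3}, together with model structures for the one-coloured Segal
presheaves \cite{HRY2,HRY3}. The analogue of \eqref{CM} for these categories has,
to our knowledge, remained open. A model structure for inner Kan properads was
announced in \cite[\S11.1]{HRY1}, and one for coloured Segal properads was
conjectured in \cite[\S3.3]{HR}. The modular and wheeled inner Kan model structures
are Open Problems 2.40 and 2.41 of \cite{BR}. The closest earlier result is due to
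Doherty and Hackney \cite{DH}. They compare inner Kan complexes and complete Segal
spaces on unrooted trees with at least one loose end, by lifting the dendroidal
theorem, and they express the hope that a modular version holds. For $\Omega$
itself, a further model was recently added in \cite{CG}.

The purpose of this paper is to decide these questions for all of these graph
categories at once. The three categories in \eqref{CM} consist of the presheaves
of spaces which are discrete on all trees, on the trivial tree, and on no tree. So
let $D$ be any class of graphs, and let $\sg_D$ be the category of graphical spaces
which are discrete on $D$. Call a graph \emph{closed} if it has no loose ends. Our
main result is that \emph{the cofibrations and weak equivalences of the complete
Segal model structure restrict to a model structure on $\sg_D$ if and only if $D$
contains no closed graph, and that the inclusion of $\sg_D$ is then a left Quillen
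equivalence} (Theorems \ref{main} and \ref{sharp}). We also determine the fibrant
objects in the two cases corresponding to \eqref{CM} (Theorem \ref{fibrant}).

This has three consequences. First, the equivalence between Segal operads and
complete Segal spaces holds for every graph category. Second, if closed graphs are
left out, so that there are no operations with neither inputs nor outputs, then the
inner Kan complexes are the fibrant objects of a model structure on graphical sets
and the whole of \eqref{CM} holds. Third, if closed graphs are kept, the expected
comparison is false, and no model structure has the normal monomorphisms as
cofibrations and the inner Kan complexes as fibrant objects (Theorem \ref{nogo}).
The comparison becomes true when the values at closed graphs, and only these, are
allowed to be simplicial sets.

Section \ref{sec:prelim} sets up cell decompositions, and Section \ref{sec:cores}
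relates Segal cores to inner horns. Section \ref{sec:label} contains the
combinatorial result which replaces the tensor product. The model structures are
constructed in Sections \ref{sec:css} and \ref{sec:disc}, their fibrant objects are
found in Section \ref{sec:fib}, and the negative results are in Section
\ref{sec:closed}. We do not use the dendroidal theorem, which is recovered as a
special case. Monoidal structures and strictification are not considered.

Several of our tools are borrowed. Cartesian product with a codiscrete interval is
a cylinder in the style of Cisinski \cite{Ci}. The realization functors of Section
\ref{sec:disc} are modelled on those of \cite{JT,CM2}, and the functor $R$ of
Section \ref{sec:fib} on Rezk's completion \cite{Re}. Building anodyne maps by
pairing cells comes from discrete Morse theory; see Moss \cite{Mo}. The polytopes
used for properads are a variant of Stanley's order polytopes \cite{St}, and
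pairings were obtained from shellings by Chari \cite{Ch}.

\section{Preliminaries}\label{sec:prelim}

\begin{paragr}
Graphs are finite and connected, and may have loops, multiple edges and loose ends.
An edge is \emph{inner} if both of its ends are attached to vertices, and an
\emph{arc} is an oriented edge. A graph without vertices is a single edge with two
loose ends; the nodeless loop is excluded. A graph is \emph{open} if it has a loose
end, and \emph{closed} otherwise. A \emph{point} is a graph with one vertex and no
edges.

An \emph{embedding} $K\to G$ is, up to isomorphism, either an edge of $G$, or is
given by a non-empty set of vertices of $G$ and a set of inner edges between them
which connects them. All other edges at these vertices are cut, and give the loose
ends of $K$. In the category $\U$ of \cite[Definition 1.31]{HRY3}, a morphism
$\varphi:H\to G$ consists of a map on arcs which respects reversal, and of an
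embedding $\varphi(v)$ in $G$ for each vertex $v$ of $H$. These embeddings have
disjoint sets of vertices, the arcs leaving $v$ are mapped bijectively to the
boundary arcs of $\varphi(v)$, and if $H$ is closed then some $\varphi(v)$ has a
vertex.

The wheeled properadic category is the category of elements $\U/\mathfrak o$ of the
presheaf of orientations \cite{Ha1}. The properadic category $\Gamma$ is the
subcategory of $\U/\mathfrak o$ consisting of the graphs without directed cycles
and the maps whose image is a convex subgraph \cite[Theorem 4.9]{Ha2}.
\end{paragr}

\begin{definition}
A \emph{graph category} is the category of elements of a presheaf on $\U$ or on
$\Gamma$.
\end{definition}

Besides $\U$, $\U/\mathfrak o$ and $\Gamma$, the examples include all sieves in
these categories: their subcategories of open graphs, the categories of trees for
cyclic operads and dioperads, $\Omega$, and $\Delta$. We fix a graph category $\Phi$
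and call its objects graphs. The slice $\Phi/G$ is the corresponding slice of $\U$
or $\Gamma$, so the following descriptions of maps into $G$ apply to every $\Phi$.

\begin{paragr}\label{faces}
For a set $C$ of inner edges of $G$, the graph $G/C$ is obtained by deleting the
edges in $C$ and identifying the vertices which they join. We call $C$
\emph{contractible} if the evident map $\partial_C:G/C\to G$ is in $\Phi$, and then
call $\partial_C$ a \emph{contraction}. Over $\U$ every $C$ is contractible; over
$\Gamma$ the condition is that $G/C$ has no directed cycle. A \emph{band} is a
minimal non-empty contractible set. Over $\U$ it is one inner edge, and over
$\Gamma$ it is the set of all edges between two adjacent vertices which are not
joined by a longer directed path. The maps $\partial_e$, for $e$ a band, are the
usual inner cofaces.

A \emph{degeneracy} $H\to G$ exhibits $H$ as a \emph{subdivision} of $G$: each edge
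of $G$ is divided by bivalent vertices into a positive number of pieces. These
numbers determine $H$ up to isomorphism over $G$.

Every morphism factors, uniquely up to isomorphism, as a degeneracy, followed by a
contraction, followed by an embedding. A \emph{face} is a contraction followed by an
embedding. Faces and degeneracies make $\Phi$ a dualizable generalized Reedy
category; see \cite[\S2]{HRY3} and \cite[6.70]{HRY1}. As $\deg G$ we may take the
number of vertices plus the number of inner edges. If a composite of two faces is a
contraction then so are both, because composition restores neither a discarded vertex
nor a cut edge. An embedding with closed source is invertible
\cite[Lemma 1.26]{HRY3}, while contractions and degeneracies preserve the loose ends.
Hence there is no map from a closed graph to an open one.
\end{paragr}

\begin{paragr}\label{erase}
Let $\sigma:H\to G$ be a degeneracy and $\delta:F\to H$ a face, and suppose that the
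face part of $\sigma\delta$ is a contraction $\partial_C$, possibly the identity.
Then $\delta$ can neither discard a vertex of $G$ nor cut a piece of an inner edge
of $G$. It can only shorten the subdivided edges from their loose ends, and contract
inner edges. So $\delta$ is determined, up to isomorphism, by the set of pieces which
it misses; we say that it \emph{erases} them. The set $C$ consists of the edges all
of whose pieces are erased, and $F$ is the subdivision of $G/C$ formed by the
remaining pieces, in their order.

Conversely, one may erase any set of pieces which leaves a piece of each edge. In
particular $\sigma$ has sections, and every arc of $H$ is in the image of one. This
includes subdivided loops, in spite of a remark to the contrary in
\cite[\S4]{HRY2}. If a vertex $b$ divides a loop at $v$ into $h$ and $h'$, the section
erasing $h$ sends $v$ to the embedding with vertices $v,b$ and sole inner edge $h$.
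\end{paragr}

\begin{paragr}
We write $\gset$ for the category of \emph{graphical sets}, i.e.\ presheaves on
$\Phi$, and $\Phi[G]$ for the presheaf represented by $G$. Its \emph{boundary}
$\partial\Phi[G]$ consists of the maps whose face part is not invertible. For a band
$e$, the \emph{inner horn} $\Lambda^e[G]$ consists of the maps whose face part is
neither invertible nor isomorphic to $\partial_e$. By \ref{faces}, this is the largest
subobject not containing $\partial_e$. An \emph{inner Kan complex} is a graphical set
with the extension property for all inclusions $\Lambda^e[G]\to\Phi[G]$. The maps in
the saturation of these inclusions are \emph{inner anodyne}.

A monomorphism $A\to B$ is \emph{normal} if $\Aut(G)$ acts freely on $B(G)-A(G)$ for
all $G$, and $B$ is \emph{normal} if $\varnothing\to B$ is. An object with a map to a
normal object is normal. A \emph{cell} of $B$ is an isomorphism class of
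non-degenerate elements.
\end{paragr}

\begin{lemma}\label{free}
The representable graphical sets are normal.
\end{lemma}

\begin{proof}
Let $\varphi\alpha=\varphi$, with $\varphi:H\to G$ and $\alpha\in\Aut(H)$. If some
$\varphi(v)$ has a vertex, then $\alpha$ fixes $v$, by disjointness. As $\varphi$ is
injective on the arcs leaving any one vertex, $\alpha$ fixes the arcs leaving each
vertex that it fixes. So $\alpha=1$ by connectedness. Otherwise $H$ is linear and is
mapped to an edge, and the reflection of $H$ changes the map on arcs.
\end{proof}

\begin{lemma}\label{EZ}
Let $A\to B$ be a normal monomorphism. Every element $x\in B(H)-A(H)$ is of the form
$\sigma^*y$, with $\sigma$ a degeneracy and $y$ non-degenerate, and $(\sigma,y)$ is
unique up to unique isomorphism.
\end{lemma}

\begin{proof}
Existence follows by induction on the degree. Let $x=\sigma^*y=\sigma'^*y'$, with
$\sigma:H\to G$ and $\sigma':H\to G'$. If $\delta$ is a section of $\sigma$, then
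$y=(\sigma'\delta)^*y'$, so $\sigma'\delta$ is a face. By symmetry $\deg G=\deg G'$,
and $\sigma'\delta$ is invertible. We may thus assume that $G=G'$ and $y=y'$. For
every section $\delta$ of $\sigma$, the automorphism $\sigma'\delta$ now fixes $y$, so
it is the identity. By \ref{erase}, $\sigma$ and $\sigma'$ agree on arcs. They
therefore divide each edge into the same number of pieces, and $\sigma'=\sigma\rho$
with $\rho\in\Aut(H)$. Then $\rho^*x=x$, whence $\rho=1$. The isomorphism is unique
because $\sigma$ is an epimorphism.
\end{proof}

\begin{cor}\label{cells}
The normal monomorphisms form the saturation of the boundary inclusions
$b_G:\partial\Phi[G]\to\Phi[G]$.
\end{cor}

\begin{proof}
They form a saturated class, which contains the $b_G$ by Lemma \ref{free}. Conversely,
adjoin the cells of $B$ outside $A$ in order of degree. By Lemma \ref{EZ}, each step is
a pushout of some $b_G$.
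\end{proof}

\begin{lemma}\label{pairing}
Let $A\to B$ be a normal monomorphism. Suppose that the cells of $B$ outside $A$ are
partitioned into pairs $(\partial_e^*x,x)$, with $x\in B(H)$ and $e$ a band of $H$.
Suppose that the pairs are well-ordered so that, for each face $\delta$ in
$\Lambda^e[H]$, the element $\delta^*x$ is in $A$ or is a degeneracy of a cell in an
earlier pair. Then $A\to B$ is a transfinite composite of pushouts of the corresponding
inclusions $\Lambda^e[H]\to\Phi[H]$.
\end{lemma}

\begin{proof}
Assume inductively that $A$ and the degeneracies of the cells in the pairs before
$(\partial_e^*x,x)$ form a subobject $B'$. Then $x$ maps $\Lambda^e[H]$ into $B'$. By
Lemma \ref{EZ}, it maps the complement of $\Lambda^e[H]$ bijectively onto the set of
degeneracies of $x$ and $\partial_e^*x$, which is disjoint from $B'$. This gives the
required pushout.
\end{proof}

In this situation we say that $A\to B$ is \emph{built from} these horns, and we call $x$
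the \emph{upper} cell of its pair.

\section{Segal cores}\label{sec:cores}

\begin{definition}
The \emph{Segal core} $\Sc[G]\subset\Phi[G]$ is the union of the images of the embeddings
$K\to G$ for which $K$ has no inner edge. If $G$ has a vertex, it consists of the stars
of the vertices, glued along the inner edges.
\end{definition}

\begin{lemma}\label{polytope}
Let $G$ have an inner edge. Its contractible sets, ordered by reverse inclusion, form the
face lattice of a non-empty convex polytope $Q_G$. The bands correspond to the facets.
\end{lemma}

\begin{proof}
Over $\U$, take the simplex spanned by the inner edges, and send $C$ to the face spanned
by its complement. Over $\Gamma$, consider real functions $x$ on the vertices, modulo
constants, and for an inner edge $f$ from $u$ to $v$ put $d_f(x)=x(v)-x(u)$. Let $Q_G$ be
defined by $d_f\geq0$ for all $f$ and $\sum_f d_f=1$. It is bounded since $G$ is
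connected. Its non-empty faces correspond to the sets $C(x)=\{f:d_f(x)=0\}$, for
$x\in Q_G$. A proper subset $C$ of the inner edges is of this form exactly when $G/C$
carries a function which increases strictly along its inner edges, that is, when $G/C$ has
no directed cycle. The set of all inner edges corresponds to the empty face.
\end{proof}

\begin{lemma}\label{shell}
Let $F$ be a facet of a non-empty polytope $Q$. The faces of $Q$, including $\varnothing$
and $Q$, can be listed as $F_1^-,F_1,\dots,F_r^-,F_r$, so that $F_i^-$ is a facet of
$F_i$, each face comes after its proper faces, and the last pair is $(F,Q)$.
\end{lemma}

\begin{proof}
A shelling of $Q$ is an ordering $S_1,\dots,S_s$ of its facets such that, if
$\dim Q\geq2$, each $S_i$ with $i>1$ meets the earlier facets in a non-empty initial
segment of a shelling of $S_i$. By the Bruggesser--Mani theorem there is a shelling with
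$S_s=F$, and the reverse of a shelling is a shelling \cite[\S\S8.1--8.2]{Zi}. For $1<i<s$
the initial segment is therefore proper: $S_i$ shares a facet with a later $S_j$, and a
face of codimension two lies in just two facets.

We show by induction on $\dim Q$ that, for any shelling and any $0\leq j<s$, the faces
contained in none of $S_1,\dots,S_j$ can be listed in the required way, with last pair
$(S_s,Q)$. For $i=j+1,\dots,s-1$ in turn, use the inductive hypothesis to list the faces
of $S_i$ which lie in no earlier facet. Every proper face of $S_s$ lies in another facet,
so only $S_s$ and $Q$ remain. (If $Q$ is a point, then $s=1$ and the list is
$\varnothing,Q$.) The lemma is the case $j=0$.
\end{proof}

\begin{prop}\label{core}
For any band $e$ of $G$, the inclusion $\Sc[G]\to\Lambda^e[G]$ is built from inner horns of
graphs of degree less than $\deg G$. In particular, $\Sc[G]\to\Phi[G]$ is inner anodyne.
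\end{prop}

\begin{proof}
The cells of $\Phi[G]$ outside $\Sc[G]$ are the faces $K/C\to K\to G$, where the embedded
graph $K$ has an inner edge. For each $K$, pair and order them by Lemmas \ref{polytope} and
\ref{shell}; for $K=G$ let the last pair be $(\partial_e,1_G)$. Concatenate these lists in
order of increasing $\deg K$. A face of $K/C$ is either a further contraction or, by
\ref{faces}, factors through a proper embedding in $K$. So Lemma \ref{pairing} applies.
Omitting the last pair gives $\Lambda^e[G]$.
\end{proof}

\section{Labelled graphs}\label{sec:label}

\begin{paragr}
Let $E[n]$ be the graphical set whose value at $G$ is the set of labellings of the edges of
$G$ by \emph{letters} in $\{0,\dots,n\}$. It is functorial in all maps between sets of
letters, and $E[0]$ is terminal. For a subcomplex $L\subset\Delta[n]$, let
$E(L)\subset E[n]$ consist of the labellings whose set of letters is contained in some
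simplex of $L$. For $A\subset\Phi[G]$, consider the inclusion
\[
v(A,L):\ A\times E[n]\ \cup\ \Phi[G]\times E(L)\longrightarrow\Phi[G]\times E[n].
\]
We call $L$ a \emph{cone} with apex $k$ if it is non-empty and its simplices remain in $L$
when the vertex $k$ is added. A vertex is a cone, and so is any horn $\Lambda^k[n]$.
\end{paragr}

\begin{prop}\label{label}
In each of the following cases, $v(A,L)$ is built from inner horns of subdivisions of $G$.
\begin{itemize}
\item[(i)] $A=\partial\Phi[G]$, the graph $G$ has a vertex, and $L$ is a cone.
\item[(ii)] $A=\varnothing$, the graph $G$ is an edge, and $L$ is a cone which contains all
the vertices of $\Delta[n]$.
\item[(iii)] $A=\Lambda^e[G]$, and either $G$ is open or $L$ is empty.
\end{itemize}
\end{prop}

\begin{proof}
Order the edges of $G$, and choose a direction in which to read each of them, starting at a
vertex if $G$ has one. A labelled subdivision of $G$ is then a family $(w_f)$ of non-empty
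words, one for each edge $f$. It is non-degenerate when no word has two equal adjacent
letters. In case (iii), we also record a labelled subdivision of $G/e$ as such a family,
with $w_f$ empty for all $f\in e$. The cells outside the source of $v(A,L)$ are the
non-degenerate families whose set of letters lies in no simplex of $L$.

We pair these cells by inserting or deleting a letter $k$ at a distinguished position.

(i) Let $k$ be the apex. Each of our cells contains a letter other than $k$. The
distinguished position is the beginning of the first word which contains such a letter. Thus
a word $w$ not beginning with $k$ is paired with $kw$.

(ii) Let $k$ be the apex. As $L$ contains all edges at $k$, the single word contains at
least two distinct letters other than $k$. Let $a,b$ be the first two of them to appear. The
distinguished position is just before the first $b$. Thus $\cdots ab\cdots$ is paired with
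$\cdots akb\cdots$.

(iii) Let $k$ be the least letter in the words outside $e$, or $0$ if $G$ has no edge
outside $e$. If some word on $e$ contains a letter other than $k$, the distinguished position
is the beginning of the first such word. Otherwise the words on $e$ are all empty or all equal
to $k$, and we pair these two families; here all the letters on $e$ are distinguished.

These operations preserve non-degeneracy, the letter $k$ and the distinguished position. They
also preserve the condition on the set of letters. In (i) and (ii) this is because $L$ is a
cone, and in (iii) because $k$ occurs outside $e$ or $L$ is empty. So they do pair the cells.
In an upper cell $x$, the distinguished letters label a band. Indeed, they label either the
undivided band $e$, or a single inner edge whose contraction is again a subdivision of $G$.
The other cell of the pair is the corresponding inner face of $x$.

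Call the words outside $e$ in case (iii) \emph{fixed}, and all other words, in any of the
three cases, \emph{free}. To a pair attach the triple $(p,q,r)$, where $p$ is the total length
of the fixed words, $q$ is the number of occurrences of letters other than $k$ in the free
words, and $r$ is the total length of the upper cell. Well-order the pairs compatibly with the
lexicographic order of the triples.

Let $x$ be an upper cell and $\delta$ a face in its horn, with $\delta^*x$ outside the source
of $v(A,L)$. By \ref{erase}, $\delta$ erases a non-empty set of letters, different from the
distinguished set. Since the words on $e$ must be all empty or all non-empty, it erases a
letter which is not distinguished. The cell $y$ underlying $\delta^*x$ is obtained by then
merging equal adjacent letters. If a letter of a fixed word is lost, $p$ decreases. If not, $k$
is unchanged, and if a letter other than $k$ is lost, $q$ decreases. In the remaining case only
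occurrences of $k$ in free words are erased, nothing is merged, and $y$ has the same
distinguished position as $x$. The upper cell in the pair of $y$ is then $x$ with some
undistinguished occurrences of $k$ removed, so $r$ decreases. Lemma \ref{pairing} now applies.
\end{proof}

\section{Complete graphical Segal spaces}\label{sec:css}

\begin{paragr}\label{reedy}
Let $\sg$ be the category of \emph{graphical spaces}, i.e.\ simplicial presheaves on $\Phi$.
We view graphical sets as discrete objects of $\sg$ and simplicial sets as constant ones. We
write $X^A$ for the simplicial set of maps from $A$ to $X$, and $\pp$ for the pushout-product
with respect to the cartesian product.

By \cite[Theorem 1.6]{BM}, there is a \emph{Reedy model structure} on $\sg$. Its weak
equivalences are the termwise ones, and its fibrations are the maps $X\to Y$ for which all the
maps $X(G)\to X^{\partial\Phi[G]}\times_{Y^{\partial\Phi[G]}}Y(G)$ are Kan fibrations. Here
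$X^{\partial\Phi[G]}$ is the limit of the $X(F)$ over the proper faces $F\to G$. The
cofibrations and trivial cofibrations are generated by the maps
\[
b_G\pp(\partial\Delta[n]\to\Delta[n])\qquad\text{and}\qquad
b_G\pp(\Lambda^k[n]\to\Delta[n]),
\]
respectively. This structure is simplicial, combinatorial and left proper.

The cofibrations are exactly the maps which are normal monomorphisms in each simplicial degree;
we again call these \emph{normal}. Indeed, the generators are normal. Conversely, being a
cofibration means that the relative latching maps are injective, with free action on the
complement. This can be tested in each simplicial degree, where Corollary \ref{cells} applies.
\end{paragr}

\begin{definition}
A Reedy fibrant $X$ is a \emph{Segal space} if all the maps $X(G)\to X^{\Sc[G]}$ are trivial
fibrations. It is \emph{complete} if moreover $X^{\Phi[\eta]\times E[1]}\to X(\eta)$ is a trivial
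fibration for every edge $\eta\in\Phi$. The \emph{complete Segal model structure} is the left
Bousfield localization \cite{Hi} of the Reedy structure at the Segal core inclusions and the
maps $\Phi[\eta]\times\{0\}\to\Phi[\eta]\times E[1]$. Its weak equivalences are called
\emph{complete weak equivalences}.
\end{definition}

Under the equivalence $\Phi/\eta\simeq\Delta$, the object $\Phi[\eta]\times E[1]$ is the nerve
$J$ of the contractible groupoid on $\{0,1\}$. So completeness is Rezk's condition on the
underlying simplicial spaces, as in \cite{DH}.

\begin{prop}\label{horns}
A Reedy fibrant $X$ is a Segal space if and only if all the maps $X(G)\to X^{\Lambda^e[G]}$ are
trivial fibrations. Hence inner anodyne maps are complete weak equivalences.
\end{prop}

\begin{proof}
Suppose that the horn condition holds in degrees less than $\deg G$. By Proposition \ref{core},
$X^{\Lambda^e[G]}\to X^{\Sc[G]}$ is a trivial fibration, so the two conditions are equivalent at
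$G$. Now use induction on the degree.
\end{proof}

\begin{prop}\label{cylinder}
For any graphical space $A$, the projection $A\times E[n]\to A$ is a complete weak equivalence.
\end{prop}

\begin{proof}
Products preserve termwise weak equivalences, so we may assume that $A$ is normal. The maps
$b_G\pp(\{0\}\to E[1])$ are trivial cofibrations, by definition if $G$ is an edge, and by
Proposition \ref{label}(i) otherwise. As the model structure is simplicial, $i\pp(\{0\}\to E[1])$
is a trivial cofibration for every generating cofibration $i$, hence for
$i:\varnothing\to A$. This settles the case $n=1$. The map of letters $(a,t)\mapsto at$ defines a
homotopy $E[n]\times E[1]\to E[n]$ from a constant map to the identity, and the general case
follows.
\end{proof}

\section{Partially discrete graphical spaces}\label{sec:disc}

\begin{paragr}\label{gamma}
For a class $D$ of graphs, let $\sg_D\subset\sg$ be the full subcategory of the objects $X$ such
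that $X(G)$ is discrete for all $G\in D$. It is the category of presheaves of sets on a
localization of $\Delta\times\Phi$, and it is closed under limits, colimits and subobjects. The
inclusion has a right adjoint $\gamma$. The subobject $\gamma Y\subset Y$ consists of the simplices
$y$ of $Y(G)$ such that $\varphi^*y$ is a degeneracy of a vertex for every $\varphi:H\to G$ with
$H\in D$.

For a simplicial set $L$, let $L^c$ be the graphical space with value $L$ at closed graphs and
$\Delta[0]$ at open graphs. This makes sense by \ref{faces}, and there is a natural map $L\to L^c$.
\end{paragr}

\begin{paragr}\label{real}
Put $K[n]=E[n]\times\Delta[n]$ and $K'[n]=E[n]\times\Delta[n]^c$. For a graphical space $X$, with
graphical sets of $n$-simplices $X_n$, define
\[
|X|=\int^{n}X_n\times K[n],\qquad |X|'=\int^{n}X_n\times K'[n].
\]
The maps $\Delta[n]\leftarrow K[n]\to K'[n]$ induce natural maps
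\begin{equation}\label{zigzag}
X\longleftarrow|X|\longrightarrow|X|'.
\end{equation}
The object $|X|'$ is discrete at every open graph. If $X(G)$ is discrete, then $|X|(G)=X(G)$,
because $K[0]$ is terminal.

The two end points of $K[1]$ are disjoint. So are those of $K'[1]$, because an open graph has an
edge. Hence both realizations send monomorphisms of simplicial sets to monomorphisms
\cite[Lemme 2.1.10]{Ci}. Also $|A\times L|=A\times|L|$ for a graphical set $A$ and a simplicial set
$L$, and likewise for $|-|'$. So both functors send the generating cofibrations to monomorphisms
with normal target, and therefore preserve normal monomorphisms.
\end{paragr}

\begin{lemma}\label{realwe}
For normal $X$, the maps \eqref{zigzag} are complete weak equivalences.
\end{lemma}

\begin{proof}
For $X=\Phi[G]\times\Delta[n]$, the first map is covered by Proposition \ref{cylinder}, and the
second is a termwise weak equivalence. The three functors preserve colimits and cofibrations. So
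the class of normal objects for which the lemma holds is stable under retracts, pushouts along
cofibrations and transfinite unions. The source of $b_G\pp(\partial\Delta[n]\to\Delta[n])$ is
obtained by attaching cells $\Phi[F]\times\Delta[m]$ with $\deg F+m<\deg G+n$. By induction the
class contains all these sources, and hence all normal objects.
\end{proof}

\begin{lemma}\label{trivfib}
The normal monomorphisms of $\sg_D$ are the saturation of a set. If $D$ contains no closed graph,
then every map of $\sg_D$ with the right lifting property with respect to them is a complete weak
equivalence.
\end{lemma}

\begin{proof}
A normal monomorphism $A\to B$ is obtained by adjoining, one at a time, the subobjects of $B$
generated by a single simplex. So the normal monomorphisms whose target is generated by one simplex
are generators, and up to isomorphism they form a set.

Let $p:X\to Y$ have the lifting property, and assume first that $Y$, hence $X$, is normal. Then $p$
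has a section $s$. The map $X\amalg X\to X\times K'[1]$ is a normal monomorphism in $\sg_D$, and
lifting against it gives a $K'[1]$-homotopy from $sp$ to the identity. Since $X\times K'[1]\to X$ is
a complete weak equivalence by Proposition \ref{cylinder}, so is $p$.

In general, choose a normal $N\in\sg_D$ whose map to the terminal object has the lifting property.
By the first case, $p\times N$ is a complete weak equivalence. So it suffices to show that
$A\times N\to A$ is one for every graphical space $A$. If $A$ is a normal graphical set, this is the
first case again. If $A$ is a normal graphical space, apply this to each $A_n$ and take diagonals,
which are homotopy colimits. Finally, every $A$ is termwise equivalent to a normal object.
\end{proof}

\begin{thm}\label{main}
Let $\Phi$ be a graph category and $D$ any class of open graphs. Then $\sg_D$ has a left proper
combinatorial model structure whose cofibrations are the normal monomorphisms and whose weak
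equivalences are the complete weak equivalences. The inclusion $\sg_D\subset\sg$ is a left Quillen
equivalence to the complete Segal model structure.
\end{thm}

\begin{proof}
We apply Smith's theorem \cite[Theorem 1.7 and Proposition 1.18]{Be}. The weak equivalences are the
inverse image of those of a combinatorial model category under a functor which preserves colimits.
So they satisfy the solution set condition and the retract and two-out-of-three properties. The
normal monomorphisms which are weak equivalences are stable under pushouts and transfinite
composites, since this holds in $\sg$. The remaining hypotheses are Lemma \ref{trivfib}. Left
properness is inherited from $\sg$.

The inclusion preserves cofibrations and weak equivalences. By \ref{real} and Lemma \ref{realwe},
$|-|'$ sends normal objects of $\sg$ to normal objects of $\sg_D$, and preserves weak equivalences
between them. The diagram \eqref{zigzag} lies in $\sg_D$ whenever $X$ does. It therefore shows that
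$|-|'$ and the inclusion induce quasi-inverse functors between the homotopy categories.
\end{proof}

\section{Inner Kan complexes and Segal operads}\label{sec:fib}

\begin{paragr}\label{two}
In this section $D$ is either the class $\De$ of edges or the class $\Do$ of all open graphs. In both
cases the faces of a graph in $D$ are in $D$. If $G\notin D$, then no subdivision of $G$ or of a graph
$G/e$ is in $D$, so the maps $b_G$ and $\Lambda^e[G]\to\Phi[G]$ are bijective at every graph in $D$.
\end{paragr}

\begin{definition}
An object $X$ of $\sg_D$ is a \emph{$D$-complex} if it is Reedy fibrant and, for every band $e$ of a
graph $G$, the map $X(G)\to X^{\Lambda^e[G]}$ is surjective when $G\in D$ and is a trivial fibration
when $G\notin D$.
\end{definition}

At $G\in D$ the Reedy condition is automatic, as any map of discrete simplicial sets is a Kan
fibration. By Proposition \ref{horns}, the $\De$-complexes are the Segal spaces with discrete spaces
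of colours; for $\Phi=\Omega$ these are the Reedy fibrant Segal operads of \cite{CM2}. If $\Phi$ has
no closed graph, the $\Do$-complexes are the inner Kan complexes.

\begin{paragr}
The functor $|-|$ has a right adjoint $R$. For a graphical set $A$,
\begin{equation}\label{R}
\big((RX)^A\big)_n=\Hom(A\times E[n]\times\Delta[n],X),
\end{equation}
so $(RX)^A$ is the diagonal of the bisimplicial set $[m]\mapsto X^{A\times E[m]}$. For
$A\subset\Phi[G]$ and $L\subset\Delta[n]$, the realization of $(A\to\Phi[G])\pp(L\to\Delta[n])$ is
\[
u(A,L):\ A\times K[n]\ \cup\ \Phi[G]\times|L|\longrightarrow\Phi[G]\times K[n].
\]
\end{paragr}

\begin{lemma}\label{lift}
Assume that $G$ is open or $L$ is contractible, and that $v(A,L)$ is built from inner horns of
subdivisions of $G$. Then every $D$-complex $X$ has the extension property for $u(A,L)$.
\end{lemma}

\begin{proof}
Write $u$ and $v$ for the two maps. The subobject $|L|\subset K[n]$ is the union of the realizations
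of the simplices of $L$. So the fibre of $|L|\to E(L)$ over a labelling is the union of the simplices
of $L$ which contain its letters. This is a cone if there is at least one letter, and is $L$
otherwise. Hence the projection from $u$ to $v$ is a termwise weak equivalence on sources and on
targets.

Suppose that $D=\Do$ and $G$ is open. The source and target of $u$ are empty at closed graphs, and $X$
is discrete at open ones. So maps from these objects to $X$ factor uniquely through the source and
target of $v$. Extensions along $v$ exist, as $X$ has fillers for inner horns of open graphs.

In all other cases, $v$ is built from horns of graphs outside $D$, so $X^v$ is a trivial fibration. All
the objects involved are normal and $X$ is Reedy fibrant. So the fibration $X^u$ is weakly equivalent
to $X^v$. It is thus trivial, and in particular surjective.
\end{proof}

\begin{prop}\label{completion}
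If $X$ is a $D$-complex, then $RX$ is a complete Segal space.
\end{prop}

\begin{proof}
Reedy fibrancy of $RX$ is the extension property of $X$ for the maps
$u(\partial\Phi[G],\Lambda^k[n])$. If $G$ is an edge and $n=1$, this map has a retraction. In the other
cases, use Proposition \ref{label}(i) or (ii), and Lemma \ref{lift}.

Next consider the fibration $RX(G)\to(RX)^{\Lambda^e[G]}$. If $G$ is open, it is trivial by Proposition
\ref{label}(iii) and Lemma \ref{lift}, with $L=\partial\Delta[n]$. If $G$ is closed, Proposition
\ref{label}(iii) with $L=\varnothing$ shows that each map
$X^{\Phi[G]\times E[m]}\to X^{\Lambda^e[G]\times E[m]}$ is a trivial fibration, and we pass to diagonals.
By Proposition \ref{horns}, $RX$ is a Segal space.

A simplex $\alpha:[n]\to[1]$ gives a map $(E[\alpha],1):E[n]\to E[1]\times E[n]$. By \eqref{R},
precomposition with these maps defines a simplicial homotopy
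\[
(RX)^{A\times E[1]}\times\Delta[1]\longrightarrow(RX)^A
\]
between the two restriction maps. So $A\mapsto(RX)^A$ sends $E[1]$-homotopy equivalences of graphical
sets to homotopy equivalences. This applies to $\Phi[\eta]\to\Phi[\eta]\times E[1]$, and $RX$ is complete.
\end{proof}

\begin{prop}\label{unit}
If $X$ is a $D$-complex, the map $X\to\gamma RX$ adjoint to $|X|\to X$ is a termwise weak equivalence. In
particular, it is bijective at every graph in $D$.
\end{prop}

\begin{proof}
Fix $G$, and let $A\subset\Phi[G]$ be generated by the maps $H\to G$ with $H\in D$. Put
\[
P_m=(\Phi[G]\times E[m])\amalg_{A\times E[m]}A ,
\]
so that $P_0=\Phi[G]$. By \ref{gamma}, an $n$-simplex of $\gamma RX(G)$ is a map $\Phi[G]\times K[n]\to X$
whose restriction to $A\times K[n]$ factors through $A$. Every map $A\times\Delta[n]\to X$ factors through
$A$, since $X\in\sg_D$. Hence $\gamma RX(G)$ is the diagonal of $[m]\mapsto X^{P_m}$, and the map from $X(G)$
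is induced by the projections $P_m\to P_0$.

Such a projection has a section, which is a pushout of $v(A,\{0\})$. Attaching the cells $F$ of $\Phi[G]$
outside $A$ one at a time expresses $v(A,\{0\})$ as a composite of pushouts of maps
$v(\partial\Phi[F],\{0\})$ with $F\notin D$. By Proposition \ref{label}(i) and \ref{two}, the section is thus
built from inner horns of graphs outside $D$. So $X^{P_m}\to X(G)$ is a trivial fibration, and
$X(G)\to X^{P_m}$ is a weak equivalence. Taking diagonals ends the proof.
\end{proof}

\begin{thm}\label{fibrant}
For any graph category $\Phi$, the inclusions
\[
\sg_{\Do}\subset\sg_{\De}\subset\sg
\]
are left Quillen equivalences. The fibrant objects of these model categories are, respectively, the
$\Do$-complexes, the Segal spaces with discrete spaces of colours, and the complete Segal spaces.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main} and the two-out-of-three property. It remains to show
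that the fibrant objects of $\sg_D$ are the $D$-complexes.

Let $X$ be fibrant. For $G\in D$, the inner horn inclusions are trivial cofibrations of $\sg_D$, so $X$ has
fillers. For $G\notin D$, let $j:A\to B$ be one of the maps
\[
b_G\pp(\Lambda^k[n]\to\Delta[n]),\qquad
(\Lambda^e[G]\to\Phi[G])\pp(\partial\Delta[n]\to\Delta[n]).
\]
This is a trivial cofibration of $\sg$, bijective on $D$ by \ref{two}. For any map $A\to X$, the pushout
$X\to X\amalg_AB$ is therefore a trivial cofibration of $\sg_D$, and has a retraction. So $X$ has the extension
property for $j$, and is a $D$-complex.

Conversely, let $X$ be a $D$-complex. By Proposition \ref{completion}, $\gamma RX$ is fibrant in $\sg_D$. Apply
the small object argument for the maps $b_G\pp(\partial\Delta[n]\to\Delta[n])$ with $G\notin D$, to obtain a
factorization
\[
X\xrightarrow{\ i\ }Y\xrightarrow{\ q\ }\gamma RX .
\]
The map $i$ is bijective on $D$. So $Y\in\sg_D$, and $q$ is bijective on $D$ by Proposition \ref{unit}. The
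relative matching map of $q$ is then an isomorphism at $G\in D$, and it is a trivial fibration at $G\notin D$ by
construction. Thus $q$ is a Reedy trivial fibration, and $Y$ is fibrant in $\sg_D$. By Proposition \ref{unit},
$i$ is a Reedy trivial cofibration. As $X$ is Reedy fibrant, it is a retract of $Y$.
\end{proof}

\begin{cor}\label{open}
If $\Phi$ has no closed graph, then $\gset$ has a left proper combinatorial model structure whose cofibrations
are the normal monomorphisms and whose fibrant objects are the inner Kan complexes. The inclusions
$\gset\subset\sg_{\De}\subset\sg$ are left Quillen equivalences. \qed
\end{cor}

\begin{rem}
Corollary \ref{open} applies to the open graphs in $\U$, in $\U/\mathfrak o$ and in $\Gamma$. Since cofibrations
and fibrant objects determine a model structure, it also contains several known results. For $\Phi=\Omega$ it
gives the model structure of \cite{CM1} and the equivalences \eqref{CM}. (The dendroidal Rezk structure of
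\cite{CM2} is a priori a further localization of ours. The two agree, because the inclusion of $\mathit{dSet}$
is a Quillen equivalence for both.) For open unrooted trees it gives Theorems A and D of \cite{DH}, apart from
the description of the weak equivalences by underlying dendroidal sets. For $\Phi=\Delta/B$, the model structure
on $\gset$ is the parametrised Joyal model structure of \cite{Ca}.
\end{rem}

\section{Closed graphs}\label{sec:closed}

\begin{paragr}\label{Lc}
A closed graph receives exactly one map from a point, up to unique isomorphism, namely the contraction of all its
edges. Hence
\[
\Hom(A,L^c)=\prod_P\Hom(A(P),L),
\]
where $P$ runs over the isomorphism classes of points of $\Phi$. In particular, $J^c$ has the extension property
for all monomorphisms of graphical spaces, and $\{0,1\}^c$ has it for all monomorphisms of graphical sets.
\end{paragr}

\begin{lemma}\label{fold}
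If $G$ is closed, the fold map $\Phi[G]\amalg_{\partial\Phi[G]}\Phi[G]\to\Phi[G]$ is not a complete weak
equivalence.
\end{lemma}

\begin{proof}
Reduce $G$ to a point by contracting $r\geq0$ bands in succession. Consider the pointed graphical space with value
$K(\mathbb Z,r)$ at points and $\Delta[0]$ at all other graphs, and let $W$ be a Reedy fibrant replacement. By
induction on the degree, $W(H)\to W^{\partial\Phi[H]}$ is a trivial fibration for open $H$. So $W^A$ is contractible
for every normal graphical set $A$ whose cells are open graphs. This applies to $\Phi[\eta]\times E[1]$, and to
$\Sc[H]$ when $H$ is not a point. Hence $W$ is a complete Segal space.

Let $N(H)$ be the fibre of $W(H)\to W^{\partial\Phi[H]}$ over the base point. For a band $e$ of $H$ we have
$\partial\Phi[H]=\Lambda^e[H]\amalg_{\partial\Phi[H/e]}\Phi[H/e]$. Restricting $W(H)\to W^{\partial\Phi[H]}$ over the
base point of $W^{\Lambda^e[H]}$ therefore gives a fibration with base $N(H/e)$ and fibre $N(H)$. Its total space is
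contractible, by Proposition \ref{horns}. So $N(H)$ is equivalent to the loop space of $N(H/e)$, and
$N(G)\simeq\mathbb Z$.

If the fold map were a complete weak equivalence, then the projection
$W(G)\times_{W^{\partial\Phi[G]}}W(G)\to W(G)$ would be a trivial fibration. But $N(G)$ is one of its fibres.
\end{proof}

\begin{thm}\label{sharp}
Let $D$ be any class of graphs in $\Phi$. The normal monomorphisms and the complete weak equivalences are the
cofibrations and weak equivalences of a model structure on $\sg_D$ if and only if $D$ contains no closed graph.
\end{thm}

\begin{proof}
One direction is Theorem \ref{main}. For the other, we may close $D$ under retracts without changing $\sg_D$. Let $G$
be a closed graph in $D$ of least degree, and put $X=\Phi[G]\times\gamma(J^c)$. By \ref{Lc}, the projection
$p:X\to\Phi[G]$ has the right lifting property with respect to all monomorphisms of $\sg_D$. We show that it is not a
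complete weak equivalence.

By \ref{gamma}, the space $\gamma(J^c)(H)$ is $\{0,1\}$ if $H$ receives a map from a closed graph in $D$, and is
contractible otherwise. Consider $\varphi:H\to G$. If $\varphi\notin\partial\Phi[G]$, then $\varphi$ has a section, and
the first case occurs. Suppose instead that $\varphi$ factors through a proper face $F$, and that $G'\to H$ is a map
with $G'\in D$ closed. The composite $G'\to F$ factors as a degeneracy $G'\to G''$ followed by a face. Then $G''$ is a
closed retract of $G'$ with $\deg G''\leq\deg F<\deg G$, which is impossible.

Thus the fibres of $p$ are contractible over $\partial\Phi[G]$ and equal to $\{0,1\}$ elsewhere. Collapsing the former
gives a termwise weak equivalence $X\to\Phi[G]\amalg_{\partial\Phi[G]}\Phi[G]$ over $\Phi[G]$, and Lemma \ref{fold}
applies.
\end{proof}

For graphical sets themselves, a different choice of weak equivalences or of cofibrations does not remove the
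obstruction.

\begin{thm}\label{nogo}
Suppose that $\Phi$ contains a closed graph with an edge, as do $\U$, $\U/\mathfrak o$ and $\Gamma$. Let $P$ be the
point obtained by contracting that graph.
\begin{itemize}
\item[(a)] There is no model structure on $\gset$ for which $\gset\subset\sg$ is a left Quillen equivalence to the
complete Segal model structure.
\item[(b)] There is no model structure on $\gset$ whose cofibrations are the normal monomorphisms and whose fibrant
objects are the inner Kan complexes.
\item[(c)] In any model structure on $\gset$ whose fibrant objects are the inner Kan complexes and in which inner
anodyne maps are weak equivalences, the fold map $\nabla:\Phi[P]\amalg\Phi[P]\to\Phi[P]$ is a weak equivalence.
\end{itemize}
\end{thm}

The map in (c) is not a complete weak equivalence. For $\Phi=\U$, it is the nerve of the map between two modular
operads without colours, with two operations and one operation respectively.

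\begin{proof}
The presheaf $\Phi[P]$ has one element at graphs isomorphic to $P$, and is empty elsewhere.

(a) A graphical space which is Kan at points and empty at all other graphs is a complete Segal space. Let
$W=\Phi[P]\times K(\mathbb Z,1)$, and suppose that a graphical set $A$ is isomorphic to $W$ in the homotopy category.
A Reedy cofibrant replacement of $A$ then maps to $W$, so $A$ is empty at graphs with an edge. Thus $A$ is a complete
Segal space too, and must be termwise equivalent to $W$. This is absurd, since $A(P)$ is discrete.

For (b) and (c), contract bands to obtain a closed graph $G$ with a band $e$ such that $G/e=P$. The horn
$\Lambda^e[G]$ is empty at closed graphs, and $\partial\Phi[G]=\Lambda^e[G]\amalg\Phi[P]$. Write $*$ for the terminal
graphical set.

(b) The graphical set $X=*\amalg\Phi[P]$ is an inner Kan complex. Indeed, if an inner horn of a graph $H$ contains a
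point, this is the empty face of $Q_H$, and $\dim Q_H\geq1$. The point is then a face of a contraction of $H$ which
lies in the horn and has an edge. So every map from an inner horn to $X$ lands in $*$.

Put $I=\{0,1\}^c$. In a model structure as in (b), the projections $A\times I\to A$ are trivial fibrations, by
\ref{Lc}. So $A\times\{0\}\to A\times I$ is a trivial cofibration for normal $A$. By the two-out-of-three property, so
is
\[
b_G\pp(\{0\}\to I):\ \Phi[G]\amalg\Phi[P]\longrightarrow\Phi[G]\times I .
\]
The evident map $\Phi[G]\amalg\Phi[P]\to*\amalg\Phi[P]$ does not extend along it: the generator $(\partial_e,1)$ of
the second summand is a face of $(1_G,1)$, which has to be sent to $*$. So $X$ is not fibrant.

(c) Suppose that $\nabla$ is not a weak equivalence, and let $B\to\Phi[P]$ be a trivial fibration. Then $B$ is a sum of
copies of $\Phi[P]$. There cannot be two or more copies, as $\nabla$ would be a retract of this map. Nor can $B$ be
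empty, as the pullback $\varnothing\to\Phi[P]\amalg\Phi[P]$ would be a trivial fibration too, making $\nabla$ a weak
equivalence. So every trivial fibration with target $\Phi[P]$ is invertible.

It follows that $\Phi[P]$ is cofibrant and is its own cylinder. For fibrant $Y$, the set of maps $\Phi[P]\to Y$ in the
homotopy category is therefore $Y(P)$. Now push out $\Lambda^e[G]\to\Phi[G]$ along $\Lambda^e[G]\to*$, and compose with
an inner anodyne map to an inner Kan complex $Y$. Then $*\to Y$ is a weak equivalence between fibrant objects, while
$Y(P)$ has at least two elements. This is a contradiction.
\end{proof}

\end{document}
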